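\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=155mm,top=25mm,bottom=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The range of tangent-point energies\\ minimized by round hyperspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that balls are the only minimizers of the generalized tangent-point energy $\TP^{(p,q)}$ among bounded Caccioppoli sets in $\R^{d+1}$ of given perimeter whenever $q\ge2$, $p\ge q+d$ and $2q-\max\{4,c_d\sqrt q\}\le p<2q+d$. The upper bound on $p$ is the threshold at which the energy of the sphere becomes infinite. For $d\ge2$ the order $\sqrt q$ is optimal too, since spheres are unstable for $q+d+1\le p\le 2q-C_d\sqrt q$. In the plane, circles are minimal in the whole range $q\ge1$, $q+1\le p<2q+1$.
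\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^{d+1}$ is a bounded Caccioppoli set with perimeter $P=\Per(\Omega)>0$, volume $|\Omega|$, boundary $\Sigma$, reduced boundary $\Sigma^*$ and outward unit normal $n$. We write $B$ for the unit ball, $\Sd=\partial B$ and $|\Sd|=\Hd(\Sd)$.

\begin{defn}[Generalized tangent-point energies]
For $p,q>0$ let
\[
\TP^{(p,q)}(\Sigma):=\int_{\Sigma^*}\int_{\Sigma^*}\frac{|\ip{x-y}{n(x)}|^q}{|x-y|^p}\,d\Hd(y)\,d\Hd(x).
\]
\end{defn}

The classical tangent-point energies correspond to $p=2q$; the two exponents were decoupled by Blatt and Reiter \cite{BR}. The line $p=q+2d$ is called \emph{critical}, and the range $q+2d<p<2q+d$ \emph{subcritical}. We use the parameters
\[
s:=p-q-d,\qquad m:=2q+d-p=q-s,\qquad k:=m-2 .
\]
Let $R_P$ and $R_V\le R_P$ be the radii of the balls with the perimeter and the volume of $\Omega$, respectively. The energy is homogeneous of degree $d-s$, so minimality of spheres at fixed perimeter or fixed volume means
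\begin{align}
\TP^{(p,q)}(\Sigma)&\ge R_P^{\,d-s}\,\TP^{(p,q)}(\Sd),\tag{P}\label{P}\\
\TP^{(p,q)}(\Sigma)&\ge R_V^{\,d-s}\,\TP^{(p,q)}(\Sd).\tag{V}\label{V}
\end{align}
The natural range for this question is
\begin{equation}\label{range}
q\ge1,\qquad q+d\le p<2q+d .
\end{equation}
For larger $p$ the sphere has infinite energy, and for smaller $p$ the infimum at fixed perimeter is zero \cite{DM}.

Dohmen and von der Mosel \cite{DM} proved \eqref{P} for $p=2q$, $q\ge d$. They proved both \eqref{P} and \eqref{V} for
\[
q\ge3,\qquad \max\{q+d,\,2q-4\}\le p\le 2q+d-3 ,
\]
and in both results they identified the equality cases when $p>q+d$. For closed curves in any codimension, D\"ohrer and Dohmen \cite{DD} treated the part $2q-2\le p\le4q-2$ of \eqref{range}, and the part $p>2q$ for convex curves. They conjectured that circles are minimal in all of \eqref{range}.

\medskip
{\bf Main Results.}
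Our first theorem reaches the finiteness threshold $p=2q+d$, lowers the bound on $q$, and replaces the line $p=2q-4$ by a parabola.

\begin{thm}[Hypersurfaces]\label{main1}
For every $d\in\mathbb N$ there is $c_d>0$ such that \eqref{P} holds whenever
\[
q\ge2,\qquad p\ge q+d,\qquad 2q-\max\{4,\,c_d\sqrt q\}\le p<2q+d .
\]
If in addition $p\le\max\{q+2d,\,2q+d-3\}$, then \eqref{V} holds. In either case equality occurs if and only if $\Sigma^*$ is a round sphere.
\end{thm}

The second theorem settles the planar case of the conjecture in \cite{DD}.

\begin{thm}[The plane]\label{main2}
If $d=1$, then \eqref{P} holds in the whole range \eqref{range}. For $(p,q)\ne(2,1)$, equality occurs if and only if $\Sigma^*$ is a circle.
\end{thm}

The corresponding statement is false in every higher dimension.

\begin{thm}[Failure of minimality]\label{main3}
\emph{(i)} For every $d\ge2$ there is $C_d$ such that, if
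\[
q+d+1\le p\le 2q-C_d\sqrt q,
\]
then \eqref{P} fails for smooth convex bodies arbitrarily close to $B$. For $d=2$, it fails in this way at $(p,q)=(150,130)$.

\emph{(ii)} If $d\ge1$ and $q>d$, then \eqref{V} fails for all $p<2q+d$ sufficiently close to $2q+d$.
\end{thm}

For $d\ge2$, critical and subcritical exponents satisfy $q>2$. For these energies we therefore know where spheres minimize at fixed perimeter, up to the constant in front of $\sqrt q$. We do not determine the exact transition curve. Nor do we settle, for $d\ge2$, the range $1\le q<2$ or the part $p<2q-4$ of the strip $q+d<p<q+d+1$. The exact range of \eqref{V} also remains open.

\medskip
{\bf Strategy.}
As in \cite{DM}, we bound the energy from below by an integral over chords. There, the chord integral is controlled by the Riesz rearrangement inequality, which applies to chord powers $1\le k\le d+2$. The powers $0<k<1$ underlie the recent sharp comparison of fractional and classical perimeter; see \cite{FI,LYYYZ} for the plane and \cite{FLZ,Def} for higher dimensions. Approaching $p=2q+d$ requires all powers $k>-2$.

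Our main tool is Theorem \ref{chord}. At fixed perimeter, the ball maximizes the mean of \emph{every} increasing concave function of the distance from a boundary point to the nearest other one on a random line. We bound these means by the value of a filling problem in space-time, and estimate that value by deforming an almost extremal set. The idea of applying Willmore's inequality to an extremal set is taken from the overlap estimate of Deng and Luo \cite{DL} in $\R^3$. In higher dimensions we use instead the sharp $L^2$ Michael--Simon inequality of Case and Mengesha \cite{CM}.

For $p<2q-4$ we write the first-order term of the energy as the isoperimetric deficit plus a term that is odd under reversal of chords. For $s\gg m^2$ the odd term can be absorbed by means of an inequality of Fusco and Julin \cite{FJ}. For $1\le s\ll m^2$ and $d\ge2$ it makes the sphere unstable.

\medskip
{\bf Structure of the paper.}
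Section \ref{sec2} introduces the chord minorant and deals with equality. Section \ref{sec3} covers $p\ge2q-4$. Section \ref{sec4} completes the proof of Theorem \ref{main1} and proves Theorem \ref{main3}. Theorem \ref{main2} is proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Let $\sigma$ be the uniform probability measure on $\Sd$. For $x\in\Sigma^*$ and $\omega\in\Sd$ put
\[
a=|\ip{n(x)}{\omega}|,\qquad S_x=\{\omega\in\Sd:\ip{n(x)}{\omega}<0\}.
\]
For each $\omega$, almost every line parallel to $\omega$ meets $\Omega$, up to a null set, in finitely many intervals. Their endpoints are exactly the points of $\Sigma^*$ on the line, and $\ip n\omega$ is negative at left endpoints and positive at right endpoints; see \cite[Theorem 3.108]{AFP} and \cite[Lemma 2.7]{DM}. The projection $\Sigma^*\to\omega^\perp$ has Jacobian $a$. For almost every $(x,\omega)$ we may thus define the positive numbers
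\[
l(x,\omega):=\inf\{t>0:x+t\omega\in\Sigma^*\},\qquad \rho(x,\omega):=\min\{l(x,\omega),l(x,-\omega)\},
\]
where $\inf\emptyset=\infty$.

A pair $(x,\omega)$ with $\omega\in S_x$ is called a \emph{chord}. Its other endpoint is $y=x+l\omega$, and we put $b=|\ip{n(y)}\omega|$. On chords we use the measure
\[
d\mu=a\,d\sigma(\omega)\,d\Hd(x).
\]
Projecting onto $\omega^\perp$ shows that the reversal $(x,\omega)\mapsto(y,-\omega)$ preserves $\mu$, and that
\begin{equation}\label{santalo}
\int l\,d\mu=|\Omega| .
\end{equation}
For $k>-2$ set
\[
M_k:=\int a^k\,d\mu=\frac P2\int_{\Sd}|\omega_1|^{k+1}d\sigma,\qquad
\E f:=\frac1{M_k}\int f\,a^k\,d\mu,\qquad Z:=\frac l{2a}.
\]
On the unit ball $\rho=l=2a$, so $Z=1$. The next lemma refines the minorant of \cite{DM} by using both directions on each line.

\begin{lem}\label{minorant}
In the range \eqref{range},
\begin{equation}\label{min}
\TP^{(p,q)}(\Sigma)\ge R_P^{\,d}\,J\,\TP^{(p,q)}(\Sd),\qquad\text{where } J:=\E\big[(2a/\rho)^s\big]\ge\E Z^{-s}.
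\end{equation}
If the first inequality is an equality between finite numbers, then $\Omega$ is equivalent to a convex set, and to a ball if $q>1$.
\end{lem}

\begin{proof}
For arbitrary distinct $x,y\in\Sigma^*$ define $a,b$ with $r=|y-x|$ and $\omega=(y-x)/r$. The map $y\mapsto\omega$ has Jacobian $b/r^d$ \cite[Lemma 1]{Bu}. Symmetry, Young's inequality and the area formula give
\begin{align*}
\TP^{(p,q)}(\Sigma)&=\iint\frac{\frac{q-1}q a^q+\frac1q b^q}{r^{d+s}}\ge\iint\frac{a^{q-1}b}{r^{d+s}}\\
&=|\Sd|\int a^{q-2}\sum_{t\ne0,\ x+t\omega\in\Sigma^*}|t|^{-s}\,d\mu\ \ge\ |\Sd|\int a^{q-2}\rho^{-s}\,d\mu ,
\end{align*}
with equality for spheres. Since $q-2=k+s$, this is \eqref{min}.

In case of equality, the sum has a single term $\mu$-almost everywhere. Hence $\ip{x-y}{n(x)}\ip{y-x}{n(y)}\ge0$ for almost all pairs, which characterizes convex sets; see \cite{Bu} and \cite[Lemma 2.9]{DM}. If $q>1$, then also $a=b$, that is,
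\[
\ip{x-y}{n(x)}=\ip{y-x}{n(y)}\quad\text{for a.e. }x,y\in\Sigma^*.
\]
Put the origin at the barycenter of $\Sigma^*$. Integration in $y$ gives $\ip x{n(x)}=(d+1)|\Omega|/P=:R$, and therefore $\ip y{n(x)}=\ip x{n(y)}$. Multiplying by $n(y)$ and integrating in $y$, we find $n(x)=Lx$ with a symmetric positive definite matrix $L$. The identity $R|Lx|^2=\ip{Lx}x$ holds on $\Sigma^*$, hence everywhere by homogeneity. So $L=R^{-1}\mathrm{Id}$ and $|x|=R$ on $\Sigma^*$.
\end{proof}

Consequently,
\begin{equation}\label{reduce}
J\ge R_P^{-s}\ \text{ implies \eqref{P}},\qquad J\ge R_V^{-s}\ \text{ implies \eqref{P} and \eqref{V}},
\end{equation}
and for $q>1$ equality then occurs only for spheres.

We also need a curvature bound for almost minimal boundaries. Mean curvature is the sum of the principal curvatures.

\begin{lem}\label{curv}
Let $E\subset\R^{d+1}$ have finite volume and perimeter $P=|\Sd|R^d>0$. Suppose that $\Per(E)\le\Per(E')+\Lambda|E\triangle E'|$ for some $\Lambda$ and all $E'$ of finite volume. Then $E$ is essentially bounded, $\partial^*E$ has bounded weak mean curvature $H$, and
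\[
\frac1P\int_{\partial^*E}|H|\ge\frac1R\quad\text{if }d=1,\qquad
\frac1P\int_{\partial^*E}H^2\ge\frac{d^2}{R^2}\quad\text{if }d\ge2 .
\]
\end{lem}

\begin{proof}
The first variation gives $|H|\le\Lambda$. By \cite[Theorems 21.8, 21.11, 28.1]{Ma}, $E$ satisfies uniform volume and perimeter density estimates, and so is bounded. Moreover, $\partial^*E$ is a $C^{1,\alpha}$-hypersurface, and its singular set is compact, is empty for $d\le6$, and has dimension at most $d-7$ otherwise.

Since $H$ is bounded, $\partial^*E$ is locally of class $W^{2,2}$. Near any compact subset it is a graph over a smooth hypersurface along a smooth transversal field, so it can be approximated there by smooth hypersurfaces in $C^1\cap W^{2,2}$. The cases $d=1,2$ now follow from Fenchel's inequality $\int|H|\ge2\pi$ and Willmore's inequality $\int H^2\ge16\pi$.

For $d\ge3$, the approximation shows that Lemma \ref{sob} applies on $\partial^*E$. Cover the singular set by finitely many balls with $\sum r_i^{d-2}$ arbitrarily small. By the upper density estimate, the associated cutoff functions $0\le u_j\le1$ have compact support in $\partial^*E$ and satisfy $u_j\to1$ and $\int|\nabla u_j|^2\to0$. Inserting them in Lemma \ref{sob} gives $\int H^2\ge d^2|\Sd|^{2/d}P^{1-2/d}$.
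\end{proof}

\begin{lem}\label{FJ}
If $|\Omega|=|B|$, then there is $z\in\R^{d+1}$ with
\[
\int_{\Sigma^*}\min\{|x-n(x)-z|,1\}^2\,d\Hd\le C(d)\,(P-|\Sd|).
\]
\end{lem}

\begin{proof}
Let $\hat x=x/|x|$ and $D=P-|\Sd|$. The theorem of Fusco and Julin \cite{FJ} states that, after a translation, $\int_{\Sigma^*}|n-\hat x|^2\le CD$. By the Gauss--Green formula,
\[
\frac12\int_{\Sigma^*}|n-\hat x|^2=D+d\int_{\Omega\triangle B}\Big|1-\frac1{|x|}\Big|\,dx ,
\]
so the last integral is at most $CD$. Let $g=\min\{||x|-1|,1\}$. The field $g^2\hat x$ vanishes on $\Sd$, and $|\operatorname{div}(g^2\hat x)|\le C\,|1-1/|x||$. Hence $\int_{\Sigma^*}g^2\ip{\hat x}n\le CD$, and then $\int_{\Sigma^*}g^2\le CD$. Finally, $\min\{|x-n|,1\}\le g+|n-\hat x|$.
\end{proof}

\section{Sharp isoperimetric inequality\\ up to the finiteness threshold}\label{sec3}

\subsection{A comparison theorem for chord lengths}

\begin{thm}\label{chord}
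If $P=|\Sd|$, then for every $T>0$
\[
\int\min\{\rho,2T\}\,d\mu\le\int\min\{2a,2T\}\,d\mu .
\]
\end{thm}

For a compactly supported Lipschitz function $U:\R^{d+1}\times[0,T]\to[0,1]$ let
\[
\mathcal A(U):=\int_0^T\!\!\int_{\R^{d+1}}\int_{\Sd}|\partial_tU+\ip\omega{\nabla U}|\,d\sigma\,dx\,dt .
\]
For a set $E$ of finite volume put $W_0(E):=0$ and
\[
W_T(E):=\inf_U\big\{\mathcal A(U)+\|U(\cdot,T)-\chi_E\|_{L^1}\big\}.
\]
The cost of moving a boundary with normal speed $v$ will be
\[
\Psi(v):=\int_{\Sd}|v+\omega_1|\,d\sigma=\int_{\Sd}\max\{|v|,|\omega_1|\}\,d\sigma .
\]

\begin{lem}\label{W}
\emph{(i)} We have $W_T(E)\le|E|$ and $|W_T(E)-W_T(E')|\le|E\triangle E'|$. For $0\le T'<T$,
\[
0\le W_T(E)-W_{T'}(E)\le(T-T')\Per(E).
\]

\emph{(ii)} Let $E$ be a bounded Caccioppoli set, $T>0$, and $E_\tau$ the image of $E$ under the flow of a smooth compactly supported field $X$. As $\tau\downarrow0$,
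\begin{gather*}
W_T(E)\le W_{T-\tau}(E_\tau)+\tau\int_{\partial^*E}\Psi(\ip Xn)+o(\tau),\\
|E\triangle E_\tau|\le\tau\int_{\partial^*E}|\ip Xn|+o(\tau).
\end{gather*}

\emph{(iii)} $\int\min\{\rho,2T\}\,d\mu\le W_T(\Omega)$.
\end{lem}

\begin{proof}
The first two claims in (i) follow from the choice $U=0$ and from the triangle inequality. Discarding an initial time interval shows monotonicity in $T$.

Two competitors can be joined by linear interpolation over an arbitrarily short time. The extra cost tends to the $L^1$-distance of the interpolated functions. Together with monotonicity this gives, for any competitor $U$ on $[0,\tau]$,
\[
W_T(E)\le W_{T-\tau}(E')+\|U(\cdot,0)-\chi_{E'}\|_{L^1}+\mathcal A(U)+\|U(\cdot,\tau)-\chi_E\|_{L^1}.
\]
To finish (i), take $E'=E$ and time-independent functions $U$ converging strictly to $\chi_E$ in $BV$.

For (ii), take $E'=E_\tau$ and let $U(\cdot,t)$ be a spatial mollification of $\chi_{E_{\tau-t}}$. In the sense of distributions,
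\[
(\partial_t+\ip\omega\nabla)\chi_{E_{\tau-t}}=-\ip{X+\omega}n\,\Hd|_{\partial^*E_{\tau-t}} .
\]
Hence $\mathcal A(U)\le\int_0^\tau\int_{\partial^*E_t}\Psi(\ip Xn)\,d\Hd dt$, and the inner integral is continuous in $t$. Removing the mollification proves the first estimate. The same formula with $\omega=0$ gives the second.

For (iii), extend a competitor $U$ evenly to $|t|\le T$. To the path $t\mapsto z+t\omega$ assign the cost
\[
\int_{-T}^T\Big|\frac d{dt}U(z+t\omega,t)\Big|\,dt+\sum_\pm\big|U(z\pm T\omega,T)-\chi_\Omega(z\pm T\omega)\big| .
\]
Its integral with respect to $dz\,d\sigma$ is $2\mathcal A(U)+2\|U(\cdot,T)-\chi_\Omega\|_{L^1}$.

Up to null sets, a crossing $x=z+t\omega\in\Sigma^*$ is the last one on the path exactly when $l(x,\omega)>T-t$. In that case $\chi_\Omega(z+T\omega)=\chi_{S_x}(\omega)$, so the cost incurred after time $t$ is at least $|U(x,t)-\chi_{S_x}(\omega)|$. The part of the path before the first crossing is disjoint from this part. It contributes the same total, by the symmetry $(t,\omega)\mapsto(-t,-\omega)$. Since $dz=a\,d\Hd(x)\,dt$, we obtain
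\[
\mathcal A(U)+\|U(\cdot,T)-\chi_\Omega\|_{L^1}\ge\int_{\Sigma^*}\!\int_{\Sd}\!\int_{-T}^T\chi_{\{l>T-t\}}\,|U(x,t)-\chi_{S_x}(\omega)|\,a\,dt\,d\sigma\,d\Hd .
\]
Replace $l$ by $\rho\le l$, which is even in $\omega$, and add the contributions of $\omega$ and $-\omega$. The weights $1-U$ and $U$ sum to $1$, and what remains is $\int\min\{\rho,2T\}\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chord}]
For the ball of radius $R$, the integral $\int\min\{\rho,2T\}\,d\mu$ equals
\[
G(T,R):=|\Sd|R^d\int_{\Sd}|\omega_1|\min\{R|\omega_1|,T\}\,d\sigma=\big|RB\cap\{|x_1|<T\}\big| .
\]
For $\theta:=T/R<1$, differentiate the first expression in $T$ and the second in $R$. This gives
\begin{equation}\label{HJ}
\partial_RG\ge0,\qquad \partial_TG+\theta\,\partial_RG=|\Sd|R^d\,\Psi(\theta).
\end{equation}
By Lemma \ref{W}(iii), it suffices to rule out that $W_{T_0}(\Omega)>G(T_0,1)$ for some $T_0>0$. Assume that this inequality holds.

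\emph{Step 1: an almost extremal set.} Define $R(E)$ by $\Per(E)=|\Sd|R(E)^d$, and let
\[
F(T,E):=G(T,R(E))+\eps\Per(E)^2+\eps T-W_T(E),
\]
with $F=\infty$ if $\Per(E)=\infty$. Fix $\eps>0$ such that $F(T_0,\Omega)<0$. The pairs $(T,E)$ with $0\le T\le T_0$ and $|E|<\infty$ form a complete metric space with distance $|T-T'|+|E\triangle E'|$. By Lemma \ref{W}(i), $F\ge\eps\Per^2-T_0\Per$ is bounded below and lower semicontinuous on this space.

Choose $\eta>0$ with $\eta(1+T_0/\eps)<\eps$. Ekeland's variational principle \cite{Ek} provides a pair $(T,E)$ with $F(T,E)<0$ and
\begin{equation}\label{ek}
F(T',E')\ge F(T,E)-\eta\big(|T-T'|+|E\triangle E'|\big)\quad\text{for all }(T',E').
\end{equation}
For the rest of the proof write $P=\Per(E)$ and $R=R(E)$. From $F(T,E)<0$ we get $T>0$ and $0<P\le T_0/\eps$. Also $T<R$, because otherwise the isoperimetric inequality would give $G(T,R)=|RB|\ge|E|\ge W_T(E)$.

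If $\Per(E')<P$, then \eqref{ek} with $T'=T$ yields
\[
\eps P\,(P-\Per(E'))\le(1+\eta)|E\triangle E'|.
\]
Thus Lemma \ref{curv} applies to $E$.

\emph{Step 2: a velocity.} With $\theta=T/R$, there is a bounded function $v$ on $\partial^*E$ such that
\begin{equation}\label{vel}
\int Hv\ge\frac{d\,\theta P}R,\qquad\int\Psi(v)\le P\,\Psi(\theta),\qquad\int|v|\le P .
\end{equation}
For $d=1$ take $v=\theta\operatorname{sgn}H$. For $d\ge2$ take the positive multiple of $H$ with $\int v^2=\theta^2P$. In this case the density of $|\omega_1|$ is nonincreasing, and hence so is $\Psi'(t)/t=\sigma(|\omega_1|<t)/t$. Thus $t\mapsto\Psi(\sqrt t)$ is concave, and Jensen's inequality gives the middle estimate.

\emph{Step 3: the contradiction.} Insert $(T-\tau,E_\tau)$ in \eqref{ek}, divide by $\tau$ and let $\tau\downarrow0$. By Lemma \ref{W}(ii),
\[
-\eta\Big(1+\int|\ip Xn|\Big)\le-\eps-\partial_TG+\Big(\frac{R\,\partial_RG}{d\,P}+2\eps P\Big)\int H\ip Xn+\int\Psi(\ip Xn).
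\]
Both sides are continuous in $X\in L^1(\partial^*E)$, so we may take $X=-vn$. By \eqref{HJ} and \eqref{vel}, the right-hand side is then at most $-\eps$. Hence $\eps\le\eta(1+P)$, contrary to the choice of $\eta$.
\end{proof}

\subsection{Sharp bounds for the minorant}

\begin{prop}\label{small}
Let $s\ge0$.

\emph{(i)} If $q\ge2$ and $0<m<3$, then $J\ge R_P^{-s}$.

\emph{(ii)} If $3\le m\le d+4$, then $J\ge R_V^{-s}$.
\end{prop}

\begin{proof}
(i) Scale so that $R_P=1$. Here $-2<k<1$. Let $\varphi(t)=\int_1^t\tau^{k-1}d\tau$. Since $q\ge2$, for either ordering of $a$ and $\rho/2$ we have
\begin{equation}\label{pointwise}
a^k\big((2a/\rho)^s-1\big)=s\int_{\rho/2}^a\Big(\frac a\tau\Big)^{q-2}\tau^{k-1}\,d\tau\ge s\big(\varphi(a)-\varphi(\rho/2)\big).
\end{equation}
Furthermore,
\[
\varphi(a)-\varphi(\rho/2)=(1-k)\int_0^\infty\big(\min\{a,T\}-\min\{\rho/2,T\}\big)T^{k-2}\,dT .
\]
The negative part of the last integrand is integrable with respect to $dT\,d\mu$, because $\rho$ is bounded and $\varphi(a)\in L^1(\mu)$. By Fubini's theorem and Theorem \ref{chord}, the integral of \eqref{pointwise} is nonnegative. So $J\ge1$.

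(ii) This is the range of \cite{DM}, and we use the same rearrangement argument. Scale so that $R_V=1$. For $1<k\le d+2$, the identity $l^k=k(k-1)\iint_{0<t<t'<l}(t'-t)^{k-2}dt\,dt'$ gives
\[
\int l^k\,d\mu\le\frac{k(k-1)}{|\Sd|}\int_\Omega\int_\Omega|x-y|^{k-d-2}\,dx\,dy,
\]
with equality for $B$. By the Riesz rearrangement inequality, $\int l^kd\mu$ is at most its value for $B$. For $k=1$ this follows from \eqref{santalo}. As $P\ge|\Sd|$, we get $\E Z^k\le1$, and Jensen's inequality gives $\E Z^{-s}\ge1$.
\end{proof}

\section{Minimality and instability\\ below the line $p=2q-4$}\label{sec4}

For $x\in\Sigma^*$, and for a chord from $x$ to $y$, define
\[
c(x):=x-n(x),\qquad\zeta:=\tfrac12\ip{x+y}\omega,\qquad\delta:=1-\frac{(d+1)|\Omega|}P .
\]
The function $\zeta$ is odd under reversal, and
\begin{equation}\label{ids}
a(1-Z)=\ip{c(x)}\omega-\zeta,\qquad 2\zeta=b-a+\ip{c(x)+c(y)}\omega .
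\end{equation}
By rotational symmetry about $n(x)$,
\begin{equation}\label{flux}
\int_{S_x}a^k\ip{c(x)}\omega\,d\sigma=\frac{M_k}P\big(1-\ip x{n(x)}\big).
\end{equation}

\subsection{Minimality for $s\gg m^2$}

\begin{prop}\label{large}
There is $A=A(d)\ge1$ such that $\E Z^{-s}\ge R_V^{-s}$ whenever $k\ge3$ and $s\ge Ak^2$.
\end{prop}

\begin{proof}
Scale so that $|\Omega|=|B|$; then $\delta=1-|\Sd|/P\ge0$. Suppose that $\E Z^{-s}<1$. Constants $C$ depend only on $d$, and $A$ is taken large in terms of them. Write $M=M_k$. We have $M/P\ge k^{-d/2}/C$ and $M_{k-2}\le CM$. Put
\[
\eta:=\frac{k+\log s}s,\qquad\text{so that }k\eta\le\frac2{\sqrt A}.
\]

\emph{Step 1: good points.} The function $\mathcal E(x):=\frac PM\int_{S_x}a^{k+1}Z^{-s}d\sigma$ has mean less than $1$ on $\Sigma^*$. We have
\[
s(1-Z)_+\le\log(1+a^{k+1}Z^{-s})+(k+1)\log(1/a),
\]
so Jensen's inequality gives
\begin{equation}\label{onepoint}
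s\int_{S_x}(1-Z)_+\,d\sigma\le Ck+\log(1+\mathcal E(x)).
\end{equation}
By \eqref{santalo}, $\int a(1-Z)\,d\mu=P\delta/(2d+2)$. Integrating \eqref{onepoint} therefore yields $\delta\le Ck/s$. In particular $P\le2|\Sd|$.

Let $\Gamma:=\{\mathcal E\le s^{d+1}\}$ and $\beta:=\Hd(\Sigma^*\setminus\Gamma)\le Ps^{-d-1}$. The ball $c(x)+B$ consists of the points $x+t\omega$ with $\omega\in S_x$ and $0<t<2a$. For almost every $x\in\Gamma$, polar coordinates and \eqref{onepoint} show that
\[
|(c(x)+B)\triangle\Omega|=2\,|(c(x)+B)\setminus\Omega|\le C\eta .
\]
So these centers $c(x)$ lie within $C\eta$ of one another. As $\delta$ and $\eta$ are small, the point $z$ of Lemma \ref{FJ} is within distance $1$ of all of them. Placing the origin at the mean of $c$ over $\Gamma$, we conclude that
\begin{equation}\label{centers}
|c|\le C\eta\ \text{ a.e. on }\Gamma,\qquad\int_\Gamma|c|^2\le\int_\Gamma|c-z|^2\le C\delta .
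\end{equation}

\emph{Step 2: the first-order term.} The field $X=x\min\{1,2/|x|\}$ equals $x$ on $\Gamma$, and satisfies $|X|\le2$ and $\operatorname{div}X\le d+1$. By the Gauss--Green formula,
\[
\int_\Gamma(1-\ip xn)\ge P\delta-3\beta .
\]
Let $\mathcal G$ be the set of chords with both endpoints in $\Gamma$. Its complement has $\mu$-measure at most $\beta$. Write $Z^{-s}=1+s(1-Z)+\psi(Z)$. Since $Z^{-s}\ge e^{s(1-Z)}$,
\begin{equation}\label{psi}
\psi(Z)\ge\tfrac13\min\{s^2(Z-1)^2,\ s|Z-1|\}.
\end{equation}
Now use \eqref{ids} and \eqref{flux}, and symmetrize under reversal. With $Z':=l/(2b)$ this gives
\begin{equation}\label{expansion}
\int_{\mathcal G}a^kZ^{-s}\,d\mu\ge M+sM\delta-Cs\beta+\frac12\int_{\mathcal G}I\,d\mu,
\end{equation}
where
\[
I:=a^k\psi(Z)+b^k\psi(Z')-s(a^{k-1}-b^{k-1})\zeta .
\]

\emph{Step 3: the remainder.} We claim that on $\mathcal G$
\begin{equation}\label{I}
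I\ge-Ck^2\big(a^{k-2}|c(x)|^2+b^{k-2}|c(y)|^2\big)-2sk(Ck\eta)^{k-2}\big(|c(x)|^2+|c(y)|^2\big).
\end{equation}
By symmetry assume $a\ge b$. Put $v=1-b/a$ and $\gamma=(|c(x)|+|c(y)|)/a$. By \eqref{ids}, $2\zeta\le a(\gamma-v)$, so $I\ge0$ if $v\ge\gamma$. Let now $v<\gamma$, and note that
\[
(a^{k-1}-b^{k-1})\zeta\le a^kkv\gamma .
\]

If $k\gamma>1/54$, then $a\le Ck\eta$ by \eqref{centers}. The bound $I\ge-ska^k\gamma^2$ then implies \eqref{I}.

If $k\gamma\le1/54$, then $b^k\ge a^k/2$. Since $Z=(1-v)Z'$, one of $Z,Z'$ differs from $1$ by at least $v/3$. By \eqref{psi},
\[
I\ge a^k\Big(\frac1{54}\min\{s^2v^2,sv\}-sv\,k\gamma\Big)\ge-14\,a^kk^2\gamma^2,
\]
which again implies \eqref{I}.

Integrating \eqref{I} and using \eqref{centers} and $k\ge3$, we find
\[
\int_{\mathcal G}I\,d\mu\ge-C\Big(k^2M+sk\big(C/\sqrt A\big)^{k-2}\Big)\delta\ge-\frac C{\sqrt A}\,sM\delta .
\]
So the right-hand side of \eqref{expansion} is at least $M-Cs\beta$. The chords starting outside $\Gamma$ do not belong to $\mathcal G$, and they contribute at least
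\[
\frac MP\,s^{d+1}\beta\ge C^{-1}s^{1+3d/4}\beta
\]
to $\int a^kZ^{-s}d\mu$. For large $A$ it follows that $\E Z^{-s}\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $c_d:=(1+d/4)^{-1}(A+1)^{-1/2}$. If $m>d+4$, then $4<2q-p\le c_d\sqrt q$. Hence $(A+1)m^2\le q$, and so $s=q-m\ge Ak^2$.

Propositions \ref{small} and \ref{large} thus give $J\ge R_P^{-s}$ in the whole stated range, and $J\ge R_V^{-s}$ in its part $m\ge3$. By \eqref{reduce} we obtain \eqref{P}, as well as \eqref{V} for $p\le2q+d-3$, with their equality cases. Finally, if $p\le q+2d$, then $R_P^{d-s}\ge R_V^{d-s}$, so \eqref{V} and its equality case follow from \eqref{P}.
\end{proof}

\subsection{Instability of the sphere}

\begin{prop}\label{second}
Let $m>3$ and $s>0$. Let $f$ be a homogeneous harmonic cubic polynomial with $\int f^2d\sigma=1$, and let $\Sigma_\eps$ be the hypersurface $\{(1+\eps f(x))x:x\in\Sd\}$, rescaled to area $|\Sd|$. Then
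\[
\frac{\TP^{(p,q)}(\Sigma_\eps)}{\TP^{(p,q)}(\Sd)}=1+\frac{(d+3)\,\Delta}{d(m+d)(m+d+2)}\,\eps^2+o(\eps^2),
\]
where
\begin{align*}
\Delta&:=8d(d+2)\Big(s(s+1)+\frac{4m(q-1)}{m+d+4}\Big)-sN,\\
N&:=2d(m-3)(m-3d-6)-(d+1)(m+d)(m+d+2).
\end{align*}
\end{prop}

\begin{proof}
For small $\eps$ the hypersurface is strictly convex. By the area formula, the quotient of the energies equals $\E[Z^{-s}a/b]$. Reversal, \eqref{ids} and \eqref{flux} give the exact identities
\begin{equation}\label{exact}
\begin{aligned}
\E(Z-1)&=-\delta+\frac1{2M_k}\int(a^{k-1}-b^{k-1})\zeta\,d\mu,\\
\E\Big(\frac ab-1\Big)&=\frac1{2M_k}\int(a^{k+1}-b^{k+1})\Big(\frac1b-\frac1a\Big)d\mu .
\end{aligned}
\end{equation}
Put $\kappa=(d+3)/d$. Since $\int|\nabla_{\Sd}f|^2d\sigma=3(d+2)$, expanding area and volume gives $\delta=(d+1)\kappa\eps^2+o(\eps^2)$. The rescaling factor is $1+O(\eps^2)$.

Parametrize chords by pairs $x,y\in\Sd$, and let $t=\ip xy$. The quotients $(Z-1)/\eps$, $(a/b-1)/\eps$ and $\zeta/\eps$ are uniformly bounded. As $\eps\to0$ they converge, respectively, to
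\[
u=\frac{f(y)-tf(x)-\ip{\nabla_{\Sd}f(x)}y}{1-t},\qquad D=u(y,x)-u(x,y),\qquad\xi=\frac{f(y)-f(x)}{|y-x|}.
\]
The density of $a^k\mu$ is bounded by a constant times its value at $\eps=0$. Let $\E_0$ denote the mean at $\eps=0$, and note that $\E_0[uD]=-\frac12\E_0D^2$. By \eqref{exact} and dominated convergence,
\begin{equation}\label{taylor}
\frac{\E[Z^{-s}a/b]-1}{\eps^2}\to s(d+1)\kappa-\frac{s(m-3)}2\,\E_0\frac{D\xi}a+\frac{s(s+1)}2\,\E_0u^2+\frac{q-1}2\,\E_0D^2 .
\end{equation}

Write $x=\alpha e-a\omega$ and $y=\alpha e+a\omega$, with $\alpha=\sqrt{1-a^2}$. Under $\E_0$, the orthonormal pair $(e,\omega)$ is uniformly distributed, and $a^2$ is an independent $\mathrm{Beta}(m/2,d/2)$ variable. Expand $f(y)=\alpha^3f_0+\alpha^2af_1+\alpha a^2f_2+a^3f_3$, where
\[
f_0=f(e),\quad f_1=\ip{\nabla f(e)}\omega,\quad f_2=\ip{\nabla f(\omega)}e,\quad f_3=f(\omega).
\]
Substitution gives
\[
u=2\alpha^2\big(\alpha(f_2-f_0)+a(f_1-f_3)\big),\qquad D=-4\alpha^2a(f_1-f_3),\qquad\xi=\alpha^2f_1+a^2f_3 .
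\]
We have $\E_0f_3^2=1$ and $\E_0f_1^2=3(d+2)/d$. As $f$ is harmonic, the mean of $f_1$ over $e\perp\omega$ is $-3f_3/d$, so $\E_0f_1f_3=-3/d$. The pair $(f_2,f_0)$ has the same law as $(f_1,f_3)$, and the two pairs are uncorrelated by the symmetry $e\mapsto-e$. With $\Pi=(m+d)(m+d+2)$ we get
\begin{gather*}
\E_0u^2=16\kappa\,\E_0\alpha^4=\frac{16\kappa\,d(d+2)}\Pi,\qquad
\E_0D^2=64\kappa\,\E_0[\alpha^4a^2]=\frac{64\kappa\,d(d+2)m}{\Pi\,(m+d+4)},\\
\E_0\frac{D\xi}a=4\kappa\,\E_0[\alpha^2a^2-3\alpha^4]=\frac{4\kappa\,d(m-3d-6)}\Pi .
\end{gather*}
Thus the limit in \eqref{taylor} is $\kappa\Delta/\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) The hypothesis gives $s\ge1$ and $m\ge C_d\sqrt q\ge C_d$. The leading term of $N$ is $(d-1)m^2$, so $N\ge m^2/2$ if $C_d$ is large. Then
\[
\Delta/s\le40d(d+2)q-m^2/2<0
\]
for large $C_d$. For $d=2$ and $(p,q)=(150,130)$ we have $s=18$, $m=112$ and $N=3928$, so $\Delta<64\,(342+490)-70704<0$.

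(ii) Let $\Omega=B\setminus\theta B$ with $0<\theta<1$. As $p\uparrow2q+d$, we have $s\to q$ and $\TP^{(p,q)}(\Sd)\to\infty$, while the interaction of the two boundary spheres stays bounded. The ratio of the left-hand side of \eqref{V} to its right-hand side therefore tends to
\[
(1+\theta^{d-q})(1-\theta^{d+1})^{(q-d)/(d+1)} .
\]
This is less than $1$ for $\theta$ close to $1$.
\end{proof}

\section{Sharp isoperimetric inequality in the plane}\label{sec5}

In this section $d=1$ and $P=2\pi$.

\begin{lem}\label{caps}
Let $\varphi:(0,\infty)\to\R$ be increasing, strictly concave and integrable near $0$. Then
\[
\int\varphi(l/2)\,\frac{d\mu}a\le\int\varphi(a)\,\frac{d\mu}a .
\]
If equality holds, then $n$ is uniformly distributed on $\mathbb S^1$.
\end{lem}

\begin{proof}
For $e\in\mathbb S^1$ and $x\in\Sigma^*$, let $w_e(x)$ be the length of the cap $\{y\in\Sigma^*:\ip{y-x}e>0\}$. For all but countably many $e$ we have $n\ne\pm e$ almost everywhere. The height $\ip xe$ then has an absolutely continuous distribution, so $w_e$ is uniformly distributed on $(0,2\pi)$.

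By the Gauss--Green formula, for almost every $x$ the length of $\Omega\cap(x+e^\perp)$ is the integral of $\ip ne$ over the cap. Hence the chord at $x$ orthogonal to $e$ has length at most $g(e,w_e(x))$, where
\[
g(e,w):=w\cos\frac w2+\int_{\Sigma^*}\Big(\ip ne-\cos\frac w2\Big)_+d\mathcal H^1 .
\]
The mean of $g(\cdot,w)$ over $\mathbb S^1$ is $2\sin(w/2)$. By Jensen's inequality,
\[
\int\varphi\Big(\frac l2\Big)\frac{d\mu}a\le\frac12\int_0^{2\pi}\!\!\int_{\mathbb S^1}\varphi\Big(\frac{g(e,w)}2\Big)d\sigma(e)\,dw\le\frac12\int_0^{2\pi}\varphi\Big(\sin\frac w2\Big)dw=\int\varphi(a)\frac{d\mu}a .
\]
In case of equality, continuity shows that $\int_{\Sigma^*}(\ip ne-t)_+$ is independent of $e$ for every $t\in(-1,1)$. Differentiating in $t$, we see that the distribution of $n$ gives equal mass to open arcs of equal length.
\end{proof}

\begin{lem}\label{fourier}
If $\Omega$ is bounded by a rectifiable Jordan curve and $k\ge1$, then $\E Z\le1$.
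\end{lem}

\begin{proof}
We use support functions $h$ and mixed areas $V$; see \cite{Sch}. Let $K_0$ be the closed convex hull of $\Omega$. By Minkowski's existence theorem there is a convex body $K$ whose normals have the same distribution as those of $\Sigma$. Thus $2V(K,L)=\int_\Sigma h_L(n)$ for every convex body $L$.

Replacing $\Sigma$ by an inscribed polygon does not increase this integral, since $h_L$ is sublinear. The extreme points of $K_0$ occur on $\Sigma$ in their cyclic order, so $V(K_0,L)\le V(K,L)$. In particular,
\[
|\Omega|\le V(K_0,K_0)\le V(K,K_0)\le V(K,K).
\]

Let $\mathcal R_w$ be the rotation by $w\in(0,2\pi)$. Parametrize $\omega\in S_x$ by $n(x)+2a\omega=\mathcal R_wn(x)$, so that $a=\sin(w/2)$ and $d\sigma=dw/4\pi$. Then
\[
al=\ip{y-x}{\mathcal R_wn(x)}\le h_{K_0}(\mathcal R_wn(x))-\ip x{\mathcal R_wn(x)}.
\]
Integration in $x$ at fixed $w$ gives
\begin{equation}\label{mixed}
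\int_\Sigma al\,d\mathcal H^1\le2V(K,\mathcal R_wK)-2|\Omega|\cos w .
\end{equation}
In terms of the Fourier coefficients $h_j$ of $h_K$, for which $h_0=1$,
\[
V(K,\mathcal R_wK)=\pi\sum_{j\in\mathbb Z}(1-j^2)|h_j|^2\cos jw .
\]
The numbers $\lambda_j:=\int_0^{2\pi}\sin^{k-1}(w/2)\cos jw\,dw$ satisfy
\[
\lambda_{j+1}=\frac{2j+1-k}{2j+1+k}\,\lambda_j\qquad(j\ge0).
\]
Therefore $\lambda_1\le0$, and $\lambda_j\ge\lambda_1$ for all $j$. Multiply \eqref{mixed} by $\sin^{k-1}(w/2)$, integrate in $w$, and use $|\Omega|\le V(K,K)$. We obtain
\[
8\pi M_k\,\E Z\le2\pi\sum_{j\in\mathbb Z}(1-j^2)|h_j|^2(\lambda_j-\lambda_1)\le2\pi(\lambda_0-\lambda_1)=8\pi M_k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Scale so that $P=2\pi$. If $s=0$, then $J=1$ and Lemma \ref{minorant} gives the claim. Let $s>0$. If $2\le m\le3$, then $q\ge2$ and Theorem \ref{main1} applies.

If $m<2$, then $\varphi(t)=\int_1^t\tau^kd\tau$ is admissible in Lemma \ref{caps}. Since $q\ge1$,
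\[
a^{k+1}(Z^{-s}-1)=s\int_{l/2}^a\Big(\frac a\tau\Big)^{q-1}\tau^k\,d\tau\ge s\big(\varphi(a)-\varphi(l/2)\big).
\]
Integration against $d\mu/a$ gives $\E Z^{-s}\ge1$, and hence \eqref{P}. In case of equality, $\Omega$ is convex by Lemma \ref{minorant} and has uniformly distributed normals by Lemma \ref{caps}. So it is a disk.

Finally let $m>3$. For a Jordan curve, Lemma \ref{fourier} and Jensen's inequality give $J\ge1$, and \eqref{reduce} yields \eqref{P} with its equality case. In general, $\Sigma^*$ is, up to a null set, a countable union of rectifiable Jordan curves whose lengths $2\pi R_i$ add up to $P$ \cite{ACMM}. Dropping the interactions between different curves, we get
\[
\frac{\TP^{(p,q)}(\Sigma)}{\TP^{(p,q)}(\mathbb S^1)}\ge\sum_iR_i^{1-s}\ge\sum_iR_i=1 .
\]
The last inequality is strict if there is more than one curve.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{thm}{0}
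\renewcommand{\thethm}{A.\arabic{thm}}

For completeness we prove the form of the sharp $L^2$ Michael--Simon inequality \cite{CM} used in Lemma \ref{curv}. The argument is the balancing method of Hersch, as used by Frank and Lieb \cite{FL}.

\begin{lem}\label{sob}
Let $d\ge3$, $2^*=2d/(d-2)$, and let $M\subset\R^{d+1}$ be a smooth hypersurface. Every compactly supported Lipschitz function $u$ on $M$ satisfies
\[
Q(u):=\int_M\Big(|\nabla u|^2+\frac{d-2}{4d}H^2u^2\Big)\ge\frac{d(d-2)}4|\Sd|^{2/d}\,\|u\|_{L^{2^*}}^2 .
\]
\end{lem}

\begin{proof}
Points have zero capacity. We may therefore work in $H^1_0(M)$, with $M$ compact and each component having nonempty smooth boundary. The constant on the right is the sharp Euclidean Sobolev constant. If the infimum of $Q$ on $\{\|u\|_{L^{2^*}}=1\}$ were smaller, it would be attained at some $u$, by Aubin's compactness criterion \cite{Au}.

By the Gauss equation, $Q$ is the quadratic form of the conformal Laplacian plus $\frac{d-2}{4(d-1)}\int|\mathrm{II}^\circ|^2u^2$, where $\mathrm{II}^\circ$ is the trace-free second fundamental form. The problem is thus invariant under conformal maps of the ambient space. Move $M$ into $\mathbb S^{d+1}$, where
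\[
Q(u)=\int_M\Big(|\nabla u|^2+\frac{d-2}{4d}(d^2+H^2)u^2\Big).
\]
By Hersch's lemma, after a M\"obius transformation the coordinate functions $x_i$ have mean zero with respect to $|u|^{2^*}d\Hd$. The second variation in the direction $x_iu$ then gives
\[
Q(x_iu)\ge(2^*-1)\,Q(u)\int_Mx_i^2|u|^{2^*}.
\]
Summing over $i$, we get $Q(u)+d\int u^2\ge(2^*-1)Q(u)$, that is, $Q(u)\le\frac{d(d-2)}4\int u^2$. Hence $\nabla u=0$, which is impossible for $0\ne u\in H^1_0(M)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, \emph{Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. 3 (2001), 39--92.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.
\bibitem{Au} T. Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, 1998.
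\bibitem{BR} S. Blatt, P. Reiter, \emph{Regularity theory for tangent-point energies: the non-degenerate sub-critical case}, arXiv:1208.3605.
\bibitem{Bu} R. Bushling, \emph{A singular integral identity for surface measure}, J. Geom. Anal. 34 (2024).
\bibitem{CM} J. S. Case, D. Mengesha, \emph{The sharp $L^2$-Michael--Simon inequality}, arXiv:2610.12309.
\bibitem{DL} K. Deng, S. Luo, \emph{Minimizers for Gamow's liquid drop model with fractional perimeter}, arXiv:2612.28846.
\bibitem{DM} A. Dohmen, H. von der Mosel, \emph{Round hyperspheres uniquely minimize most tangent-point energies}, arXiv:2611.22920.
\bibitem{DD} E. D\"ohrer, A. Dohmen, \emph{A Fenchel theorem for Gauss maps and uniqueness of minimizers of nonlocal curvature energies}, arXiv:2604.02042.
\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.
\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Balls maximize fractional perimeter at fixed perimeter}, arXiv:2612.14454.
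\bibitem{FI} R. L. Frank, P. Ivanisvili, \emph{Sharp comparison between the perimeter and its fractional analogue in two dimensions}, arXiv:2609.14513.
\bibitem{FL} R. L. Frank, E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, Oper. Theory Adv. Appl. 219 (2012), 55--67.
\bibitem{FJ} N. Fusco, V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014), 925--937.
\bibitem{LYYYZ} X. Lin, D. Yang, S. Yang, W. Yuan, Y. Zhang, \emph{A sharp planar fractional isoperimetric inequality}, arXiv:2609.19052.
\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge Univ. Press, 2012.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{Def} \emph{A sharp fractional perimeter inequality and a comparison of isoperimetric deficits}, arXiv:2612.22544.
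\end{thebibliography}

\end{document}
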